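\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CT{\mathcal C}
\renewcommand\P{\mathcal P}
\newcommand\F{\mathcal F}
\newcommand\false{\mathbf{false}}
\newcommand\true{\mathbf{true}}
\newcommand\emb{\sqsubseteq}

\title{A direct proof of the fixpoint characterization\\
of hybrid Constraint Handling Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Haemmerl\'e on
Constraint Handling Rules (CHR) with persistent constraints: when the
simplification rules are confluent, the satisfiable data-sufficient
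states are characterized by a least fixpoint nested in a greatest one.
First, we order states by an embedding relation along which transitions
can be replayed. We then define one set of consistent states, and show
by one induction that it is closed under duplication and under the
rules. Saturation inside this set produces a model. Finally, we derive
the characterizations for pure simplification and pure propagation
programs as corollaries.
\end{abstract}

\section{Introduction}

A program in Constraint Handling Rules (CHR) \citep{Fru09} is both a
rewriting system and a first-order theory. The theory can do things
that rewriting cannot: it can use a constraint twice, and it can read a
simplification rule from right to left. A completeness theorem has to
show that these liberties yield no contradiction that execution would
miss.

\citet{Hae11} obtained such a theorem for \emph{hybrid} programs, whose
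propagation rules are triggered by persistent constraints in the style
of \citet{BRF10}. If the simplification rules are confluent, a
data-sufficient state is satisfiable exactly when it belongs to a
certain nested fixpoint (Theorem~4.4 there). His article first treats
the two pure fragments, by different methods. For simplification rules
(CSR) it invokes the completeness theorem of CHR \citep{AFM99,Fru09}.
For propagation rules (CPR) it passes from classical to intuitionistic
provability \citep{BC05}, and then translates proof trees into
derivations of a program with multiplied bodies. The proof for hybrid
programs is deferred to a technical report. We have not been able to
consult that report, so our comparisons concern the published
arguments.

In this paper, we prove the hybrid theorem directly. We start from the
purely persistent states of the fixpoint, and close this set under
weakening and under instances of simplification rules applied
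backwards. A short induction shows that the resulting states are
consistent, and that their set is also closed under duplication and
forward transitions. Thus every axiom can be applied without leaving
the set, and doing so repeatedly builds a model. The proof needs no
proof calculus, no program transformation, and no earlier completeness
or consistency theorem for CHR. Rules may have guards and local
variables, and need not terminate. The two pure fragments become
consequences.

\smallskip

Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:emb} introduces embeddings and contains all the
reasoning about state equivalence. We prove the theorem in
Section~\ref{sec:main}, apply it to CSR and CPR in
Section~\ref{sec:app}, and conclude in Section~\ref{sec:concl}.

\section{Preliminaries on CHR}\label{sec:prelim}

This section recalls the setting of \citet{Hae11}. To lighten the
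notation, we keep user-defined and built-in constraints in one store.

\subsection{Syntax}

An atom is \emph{built-in} or \emph{user-defined}, and each user-defined
symbol is \emph{linear} or \emph{persistent}. Built-in atoms include
equations and $\false$, and $\true$ is the empty conjunction. The
constraint theory $\CT$ has axioms $\forall(\varphi\to\exists\bar z\,\psi)$,
with $\varphi$ and $\psi$ conjunctions of built-in atoms.

A \emph{store} is a finite multiset of atoms, read as a conjunction. We
write $+$ and $-$ for multiset sum and difference, and $nS$ for the sum
of $n$ copies of $S$. Maps between stores act on occurrences. A
\emph{state} $\sigma=\langle S;X\rangle$ consists of a store and a set
of \emph{global variables}. Operations on a state act on its store, and
a store $S$ is identified with $\langle S;\emptyset\rangle$. A variable
is \emph{new} for $\sigma$ if it occurs in neither $S$ nor $X$. The
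built-in part of $\sigma$ is written $\sigma^b$. A state without linear
atoms is \emph{purely persistent}.

A \emph{program} $\P$ is a finite set of rules
\[
  K\backslash H\Longleftrightarrow G\mid B .
\]
The heads $K$ and $H$ are user-defined stores, not both empty, the
guard $G$ is a built-in store, and the body $B$ is any store. The
\emph{local variables} $\bar y$ of the rule are those that do not occur
in $K+H$. The rule is a \emph{propagation} if $H$ is empty, and a
\emph{simplification} otherwise. The simplifications form the program
$\P^s$.

Throughout, $H$ consists of linear atoms. We call $\P$ \emph{hybrid} if,
in addition, the head of each propagation is persistent. Haemmerl\'e
also asks that $K$ be persistent in simplifications, but we do not need
this.

\subsection{Declarative semantics}

The theory $\CT\P$ consists of $\CT$ and, for each rule, the sentence
\[
  \forall\bigl(K\wedge G\to(H\leftrightarrow\exists\bar y\,(G\wedge B))\bigr).
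\]
Since $\bar y$ does not occur in the heads, this sentence is equivalent
to the pair
\begin{align}
  &\forall\bigl(K\wedge H\wedge G\to\exists\bar y\,(G\wedge B)\bigr),
     \label{eq:fwd}\\
  &\forall\bigl(K\wedge G\wedge B\to H\bigr). \label{eq:bwd}
\end{align}
A state is \emph{satisfiable} if its store holds under some valuation in
some model of $\CT\P$. A \emph{solution} of $\sigma$ is a valuation, in a
model of $\CT$, that satisfies $\sigma^b$. A state is \emph{consistent}
if it has a solution. Entailment between built-in formulas is always
relative to $\CT$.

\subsection{Hybrid operational semantics}

Let $U,U'$ range over user-defined stores and $E,E'$ over built-in
stores. The \emph{hybrid equivalence} $\equiv$ is the equivalence
relation generated by:
\begin{itemize}
\item[(E1)] $\langle U+(x{=}t)+E;X\rangle\equiv\langle U[t/x]+(x{=}t)+E;X\rangle$;
\item[(E2)] $\langle U+\false;X\rangle\equiv\langle U'+\false;X\rangle$;
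\item[(E3)] $\langle U+E;X\rangle\equiv\langle U+E';X\rangle$, if $E$ and
  $E'$ entail each other once all variables outside $U$ and $X$ are
  existentially quantified in each;
\item[(E4)] $\langle S;X\rangle\equiv\langle S;X\cup\{x\}\rangle$, if $x$
  does not occur in $S$;
\item[(E5)] $\langle S+c+c;X\rangle\equiv\langle S+c;X\rangle$, if $c$ is
  persistent.
\end{itemize}
By inspection, the inconsistent states form one equivalence class
$\Sigma_\bot$, and equivalent consistent states have equally many linear
atoms.

There is a \emph{transition} $\sigma\to_r\sigma'$ if
\begin{equation}\label{eq:step}
  \sigma\equiv\langle K+H+G+D;X\rangle
  \quad\text{and}\quad
  \sigma'\equiv\langle K+G+B+D;X\rangle
\end{equation}
for a variant of the rule $r$ whose local variables occur in neither $D$
nor $X$.\footnote{This is the usual freshness condition
\citep{RBF09,BF13}. The rule printed by \citet{Hae11} mentions only $X$,
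but freshness for $D$ is needed for soundness. Without it,
$p\Longleftrightarrow y{=}0$ would rewrite $p+(y{=}1)$ to
$(y{=}0)+(y{=}1)$.}
We write $\to$, $\to_s$ and $\to_p$ for transitions by any rule, by a
simplification and by a propagation. The relations $\to^*$ and $\to_s^*$
are the transitive closures of ${\to}\cup{\equiv}$ and
${\to_s}\cup{\equiv}$. If $\sigma\to^*\sigma'$, then $\sigma'$ is a
\emph{descendant} of $\sigma$. The program $\P^s$ is \emph{confluent} if
any two $\to_s^*$-reducts of a state have a common $\to_s^*$-reduct.

When all symbols are linear, (E5) is void and these definitions give the
ordinary \emph{abstract} semantics of CHR.

\subsection{Hybrid transition system semantics}

Let $\langle\mathcal Q\rangle(\mathcal X)$ be the set of states with some
$\mathcal Q$-successor in $\mathcal X$, and $[\mathcal Q](\mathcal X)$ the
set of states with all their $\mathcal Q$-successors in $\mathcal X$. Let
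$\Sigma_p$ be the set of purely persistent states. The \emph{hybrid
semantics} of $\P$ is
\[
  \F_h(\P)=\nu\mathcal X.\Bigl([\P](\mathcal X)\cap
  \mu\mathcal Y.\bigl(\langle\P^s\rangle(\mathcal Y)\cup
  (\Sigma_p\setminus\Sigma_\bot)\bigr)\Bigr).
\]
The inner fixpoint expresses reachability and the outer one invariance.
Hence $\sigma\in\F_h(\P)$ if and only if every descendant $\sigma'$ of
$\sigma$ satisfies $\sigma'\to_s^*\pi$ for some consistent
$\pi\in\Sigma_p$. In particular, $\F_h(\P)$ is closed under descendants.
A state is \emph{data-sufficient} if the same condition holds without
the word ``consistent''.

\section{Matches and embeddings}\label{sec:emb}

In this section, we show that a transition of a state can be replayed in
any state that holds more information. The program need not be hybrid or
confluent.

\subsection{Matches}

We first describe how to fire a rule in a given state without
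rearranging that state. A map between user-defined stores is
\emph{admissible} if it preserves predicate symbols and is injective on
linear atoms. For atoms $c,d$ with the same symbol, $c=d$ denotes the
equations between their arguments.

\begin{definition}[Match]
A \emph{match} in $\sigma$ of a variant
$K\backslash H\Longleftrightarrow G\mid B$ consists of an admissible map
$f$ from $K+H$ to the user-defined atoms of $\sigma$, and a built-in
store $N$, such that:
\begin{enumerate}
\item $N$ entails $c=f(c)$ for each $c$ in $K+H$;
\item $\sigma^b$ entails $\exists\bar z\,(N\wedge G)$, for some variables
  $\bar z$ new for $\sigma$;
\item the local variables of the variant are new for $\sigma+N$.
\end{enumerate}
Its \emph{result} is the state $\sigma-f(H)+N+G+B$.
\end{definition}

\begin{lemma}\label{lem:match}
If a variant of $r$ has a match in $\sigma$ with result $\sigma'$, then
$\sigma\to_r\sigma'$.
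\end{lemma}

\begin{proof}
Up to $\equiv$, an argument $s$ of a user-defined atom can be replaced by
$t$ whenever the built-in part entails $s=t$. To do so, add $x=s$ for a
new $x$ by (E3), replace the argument by $x$ by (E1), change $x=s$ to
$x=t$ by (E3), and eliminate $x$ by (E1) and (E3).

Now add $N+G$ to $\sigma$ by (E3). Duplicate persistent atoms by (E5)
until $f$ is injective, and replace each $f(c)$ by $c$. The state has
the form required by \eqref{eq:step}, so the rule fires. Afterwards,
undo the replacements in $K$ and the duplications.
\end{proof}

\subsection{Embeddings}

For a valuation $v$ and an atom $c$, let $v(c)$ be the tuple of values of
the arguments of $c$.

\begin{definition}[Embedding]
We write $\sigma\emb\tau$ if $\tau$ is inconsistent, or if there is an
admissible map $f$ from the user-defined atoms of $\sigma$ to those of
$\tau$ with the following property. For every solution $v$ of $\tau$,
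there is a solution $w$ of $\sigma$ in the same model such that
$w(c)=v(f(c))$ for all $c$.
\end{definition}

This relation ignores global variables, and is unaffected by renaming
the variables on either side.

\begin{lemma}\label{lem:basic}
The relation $\emb$ is a preorder with the following properties.
\begin{enumerate}
\item If $\sigma\emb\tau$ and $\tau$ is consistent (resp.\ satisfiable),
  then so is $\sigma$.
\item If $\sigma\equiv\tau$, or the store of $\sigma$ is contained in that
  of $\tau$, then $\sigma\emb\tau$.
\item If $\sigma\emb\tau$, then $2\sigma\emb2\tau$. If $\pi\in\Sigma_p$,
  then $2\pi\emb\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is witnessed by $w$, and transitivity follows by composing maps.
For item 2, containment is clear, and we check each generator of $\equiv$
in both directions. For (E1), (E4) and (E5), take $w=v$ and send each
atom to its counterpart. For (E2), both states are inconsistent. For
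(E3), take the identity map; the side condition gives a solution $w$ that
agrees with $v$ on the variables of $U$. For item 3, use $f$ on each
copy of $\sigma$, and send both copies of $\pi$ onto $\pi$.
\end{proof}

\begin{lemma}[Replay]\label{lem:replay}
Let $\sigma\emb\tau$.
\begin{enumerate}
\item If $\sigma\to_r\sigma'$ and $\tau$ is consistent, then a variant of
  $r$ has a match in $\tau$ whose result $\tau'$ satisfies
  $\sigma'\emb\tau'$. The variables $\bar z$ and the local variables can
  be chosen outside any given finite set.
\item If $\sigma\to_s^*\sigma'$, then $\tau\to_s^*\tau'$ for some $\tau'$
  with $\sigma'\emb\tau'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, Lemma~\ref{lem:basic} lets us assume that $\sigma=K+H+G+D$
and $\sigma'=K+G+B+D$, as in \eqref{eq:step}. Rename the variables
$\bar z$ of these two stores so that they are new for $\tau$ and avoid
the given set. Let $f$ witness $\sigma\emb\tau$. Let $N$ consist of $D^b$
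and the equations $c=f(c)$ for all user-defined atoms $c$ of $\sigma$.

The embedding says exactly that $\tau^b$ entails
$\exists\bar z\,(N\wedge G)$, and no local variable occurs in $N$. So $N$
and the restriction of $f$ to $K+H$ form a match. Every solution of its
result $\tau-f(H)+N+G+B$ is a solution of $\sigma'$ and equates each $c$
with $f(c)$. Hence $\sigma'$ embeds in the result, by $f$ on $K+D$ and
the identity on $B$. This map avoids $f(H)$ because $H$ is linear.

Item 2 follows by iterating item 1 and Lemma~\ref{lem:match}. If an
inconsistent state is reached from $\tau$, we stop there, since every
state embeds in it.
\end{proof}

A transition gives the local variables of a rule new names, whereas
logic may give them any values. For a rule $r$, we therefore write
$L\leadsto_r R$ if
\[
  L=(K+H+G)\theta+D\quad\text{and}\quad R=(K+G+B)\theta+D
\]
for an \emph{arbitrary} substitution $\theta$ and store $D$. We write
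$\leadsto_s$ when $r$ is a simplification.

\begin{lemma}[Instances]\label{lem:inst}
Let $L\leadsto_r R$ as above, and let $\theta'$ be $\theta$ modified to
send the local variables to distinct new variables. Then $L\to_r L'$ for
some $L'$ with
\[
  D+(G+B)\theta'\;\emb\;L'\;\emb\;R .
\]
\end{lemma}

\begin{proof}
Rename the rule apart from $L$ and $R$, adjusting $\theta$ accordingly.
Let $\bar x$ be its head variables. Then $f(c)=c\theta$ and
$N=(\bar x=\bar x\theta)$ form a match in $L$, with $\theta$ supplying
the witnesses. Its result is $L'=(K+G)\theta+D+N+G+B$. For the left
embedding, we may let $\theta'$ fix the local variables and take $w=v$.
For the right one, let $w$ give each variable $z$ of the rule the value
$v(z\theta)$, and agree with $v$ elsewhere.
\end{proof}

Embeddings are a one-sided form of the criterion for state equivalence
of \citet{RBF09}. They are close to the state entailment of
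\citet{BF13}, but may discard linear atoms and ignore global variables.
Matches are a form of the traditional way of applying a rule, and
Lemma~\ref{lem:replay} is a version of the monotonicity of CHR
\citep{AFM99}.

\section{Soundness and completeness for CHR with persistent
constraints}\label{sec:main}

In this section, we prove Haemmerl\'e's theorem.

\begin{theorem}[Soundness and completeness of the hybrid semantics]
\label{thm:main}
Let $\P$ be a hybrid program with $\P^s$ confluent, and let $\sigma$ be a
data-sufficient state. Then
\[
  \sigma\in\F_h(\P)\quad\text{if and only if}\quad
  \sigma\text{ is satisfiable within }\CT\P .
\]
\end{theorem}

We fix such a program. The proof rests on Lemma~\ref{lem:closure} below,
which provides a set of consistent states within which we can apply the
axioms of $\CT\P$ freely.

\subsection{Supported states}

\begin{definition}[Supported state]
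The \emph{supported} states form the least set such that:
\begin{itemize}
\item[(S1)] if $\sigma\emb\pi$, where $\pi\in\F_h(\P)$ is consistent and
  purely persistent, then $\sigma$ is supported;
\item[(S2)] if $\sigma\emb L\leadsto_s R$ and $R$ is supported, then
  $\sigma$ is supported.
\end{itemize}
\end{definition}

\begin{example}
Let $\CT$ have no axioms, and consider the rules
\[
  h\Longleftrightarrow g(y),\qquad g(0)\Longleftrightarrow\true,\qquad
  a+a\Longleftrightarrow\true .
\]
Both $h$ and $a$ hold in every model, although neither can be simplified
away. Both are supported, because the empty store is, and
$h\leadsto_s g(0)\leadsto_s\emptyset$ and
$a\emb a+a\leadsto_s\emptyset$.
\end{example}

By transitivity, a state that embeds in a supported state is supported.
Moreover, by \eqref{eq:step}, a transition $\sigma\to_s\tau$ has the form
$\sigma\emb L\leadsto_s R\emb\tau$. Hence:
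\begin{equation}\label{eq:back}
  \text{if $\tau$ is supported, and $\sigma\emb\tau$ or
  $\sigma\to_s^*\tau$, then $\sigma$ is supported.}
\end{equation}
In particular, \emph{every state of $\F_h(\P)$ is supported}, since it
simplifies to a state $\pi$ as in (S1).

\begin{lemma}[Closure]\label{lem:closure}
If $\sigma$ is supported, then:
\begin{enumerate}
\item[(a)] $\sigma$ is consistent;
\item[(b)] $2\sigma$ is supported;
\item[(c)] if $\sigma\to_s^*\sigma'$, then $\sigma'$ is supported;
\item[(d)] if $\sigma\to_p\sigma'$, then $\sigma'$ is supported.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the definition. In case (S1), we have
$\sigma\emb\pi$ and $2\sigma\emb2\pi\emb\pi$, which give (a) and (b). In
(c) and (d), replay embeds $\sigma'$ in a descendant of $\pi$. This
descendant lies in $\F_h(\P)$, so it is supported, and so is $\sigma'$.

In case (S2), we have $\sigma\emb L\leadsto_s R$, where $R$ satisfies
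(a)--(d). Removed heads are linear, so $R$ contains all the built-in and
persistent atoms of $L$.

\smallskip
(a) Since $R$ is consistent, so are $L$ and $\sigma$.

\smallskip
(b) We have $2\sigma\emb2L\leadsto_s L+R\leadsto_s2R$, and $2R$ is
supported. Apply (S2) twice.

\smallskip
(c) Replay gives $L\to_s^*\tau$ with $\sigma'\emb\tau$, and
Lemma~\ref{lem:inst} gives $L\to_s L'\emb R$. By confluence, $\tau$ and
$L'$ have a common $\to_s^*$-reduct $\rho$. Replaying $L'\to_s^*\rho$
gives $R\to_s^*\rho'$ with $\rho\emb\rho'$. The state $\rho'$ is
supported by induction, and
\[
  \sigma'\emb\tau\to_s^*\rho\emb\rho' .
\]
So $\sigma'$ is supported by \eqref{eq:back}.

\smallskip
(d) Replay gives a match of the propagation in $L$, whose result has the
form $L+T$ and satisfies $\sigma'\emb L+T$. Choose its variables $\bar z$
and its local variables new for $R$ as well. The head of a propagation
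is persistent, so this is also a match in $R$. Thus $R\to_p R+T$, and
$R+T$ is supported by induction. Now apply (S2) to
$\sigma'\emb L+T\leadsto_s R+T$.
\end{proof}

Item (c) has its origin in the proofs that confluent programs have a
consistent logical reading, which go back to \citet{AFM99}. The closest
is that of \citet[Theorem~1]{DHS14} for range-restricted programs. It
makes an atom true when it belongs to a ground store that rewrites to
$\true$, and uses confluence to validate the rules. Reading
simplifications backwards, as in (S2), corresponds to the CLP projection
of \citet{HLH11}, who proved consistency without range restriction. Those
results give a model of a confluent program. Here we need a model of a
given state, and only $\P^s$ is assumed confluent. The base case (S1) and
item (d) account for this difference. Item (d) is a form of the
commutation of propagations with simplifications noted by \citet{Hae11}.

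\subsection{Construction of the model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sigma$ is satisfiable. Equivalence preserves
satisfiability by Lemma~\ref{lem:basic}. So do transitions, by
\eqref{eq:fwd} and the freshness of local variables. All descendants of
$\sigma$ are therefore consistent, including the purely persistent ones
provided by data-sufficiency. Hence $\sigma\in\F_h(\P)$.

Conversely, suppose that $\sigma\in\F_h(\P)$, so that its store $A_0$ is
supported. Let $\mathcal T$ consist of the axioms of $\CT$, the
implications \eqref{eq:fwd} for all rules, the implications
\eqref{eq:bwd} for simplifications, and the equality axioms (reflexivity,
symmetry, transitivity, and congruence for each symbol). For
propagations, \eqref{eq:bwd} is trivial, so it suffices to satisfy $A_0$
in a model of $\mathcal T$. Each member of $\mathcal T$ has the form
$\forall(\varphi\to\exists\bar z\,\psi)$ with $\varphi$ and $\psi$ stores.

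\smallskip\noindent
\emph{Claim.} Take such an axiom and a substitution $\theta$, and let
$\theta'$ be $\theta$ modified to send $\bar z$ to distinct new
variables. If $A$ is a supported store and every atom of $\varphi\theta$
occurs in $A$, then $A+\psi\theta'$ is supported.

\smallskip
Indeed, $A+\varphi\theta$ is contained in $2^kA$ for large $k$, so it is
supported by Lemma~\ref{lem:closure}(b) and \eqref{eq:back}. There are
three cases.
\begin{itemize}
\item For an axiom of $\CT$ or of equality, we have
  $A+\psi\theta'\emb A+\varphi\theta$. If $\psi$ is built-in, the axiom
  supplies values for the new variables. Otherwise the axiom is
  $\bar x=\bar x'\wedge p(\bar x)\to p(\bar x')$, and we send
  $p(\bar x'\theta)$ to the atom $p(\bar x\theta)$ of $\varphi\theta$.
\item For \eqref{eq:fwd}, Lemma~\ref{lem:inst} embeds $A+\psi\theta'$ in
  a successor of $A+\varphi\theta$. This successor is supported by
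  Lemma~\ref{lem:closure}(c) or (d).
\item For \eqref{eq:bwd}, apply (S2) to
  $A+H\theta\emb A+(K+H+G)\theta\leadsto_s A+\varphi\theta$.
\end{itemize}
This proves the claim.

By compactness, we may restrict $\mathcal T$ to a countable signature
that includes the symbols of $A_0$. List the pairs formed by an axiom and
a substitution for its variables, each pair infinitely often. At step
$i$, let $A_{i+1}=A_i+\psi\theta'$ if every atom of $\varphi\theta$ occurs
in $A_i$, and let $A_{i+1}=A_i$ otherwise. By the claim, every $A_i$ is
supported, and hence consistent. So the set $\Gamma$ of all atoms in
these stores does not contain $\false$. By construction, whenever the
atoms of a premise $\varphi\theta$ lie in $\Gamma$, so do those of some
conclusion $\psi\theta'$.

By the equality axioms, the relation $(s=t)\in\Gamma$ is a congruence on
terms that respects membership in $\Gamma$. Take the terms modulo this
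congruence, and make an atom true exactly when it lies in $\Gamma$. This
structure is a model of $\mathcal T$, and $A_0$ holds in it when each
variable denotes its own class.
\end{proof}

The construction of $\Gamma$ is the chase \citep{BV84}, with the
supported stores playing the part of a consistency property in the sense
of \citet{Smu63}. Note that confluence was used only in
Lemma~\ref{lem:closure}(c), and the persistence of propagation heads only
in Lemma~\ref{lem:closure}(d).

\section{Applications}\label{sec:app}

We now recover the two other characterizations of \citet{Hae11},
Theorems~3.3 and~3.6 there. Both refer to the abstract operational
semantics.

\subsection{Inductive semantics for CSR}

An \emph{answer} is a state without user-defined atoms. The
\emph{inductive semantics} $\F(\P)$ is the set of states that have a
consistent answer as a descendant.

\begin{corollary}
Let $\P$ be confluent, and let $\sigma$ have an answer as a descendant.
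Then $\sigma\in\F(\P)$ if and only if $\sigma$ is satisfiable within
$\CT\P$.
\end{corollary}

\begin{proof}
Declare all symbols linear. Replace any propagation by the
simplification that removes its head and adds it back. This changes
neither the transitions nor the logical reading, and makes $\P=\P^s$
hybrid. Let $\alpha$ be an answer with $\sigma\to^*\alpha$. Every
descendant of $\alpha$ is equivalent to $\alpha$, so by confluence every
descendant of $\sigma$ rewrites to $\alpha$. Thus $\sigma$ is
data-sufficient, and each of $\sigma\in\F(\P)$ and $\sigma\in\F_h(\P)$
says that $\alpha$ is consistent. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Coinductive semantics for CPR}

A state \emph{fails} if it has an inconsistent descendant. The
\emph{coinductive semantics} $\F_{co}(\P)$ is the set of states that do
not fail. Let $\P^n$ be $\P$ with each body $B$ replaced by $nB$. By
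(E3), the multiplicity of built-in atoms plays no role.

\begin{corollary}
Let $\P$ consist of propagations whose heads have at most $n$ atoms, where
$n\ge1$. Then $n\sigma\in\F_{co}(\P^n)$ if and only if $\sigma$ is
satisfiable within $\CT\P$.
\end{corollary}

\begin{proof}
Declare all symbols persistent. Then $\P^s$ is empty and every state is
data-sufficient. By Theorem~\ref{thm:main}, $\sigma$ is unsatisfiable
exactly when it fails under $\P$ in the hybrid semantics. By (E5), an
abstract failure of $n\sigma$ under $\P^n$ gives such a failure.

Conversely, replay turns a hybrid failure of $\sigma$ into a sequence
$\sigma=\sigma_0,\dots,\sigma_k$, where $\sigma_k$ is inconsistent and
each $\sigma_{i+1}$ is the result of a match in $\sigma_i$. Since a head
has at most $n$ atoms, the map of this match lifts to an injective map
into $n\sigma_i$. This gives a match of the corresponding rule of $\P^n$
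even when all symbols are declared linear. By Lemma~\ref{lem:match} and
(E3), there is an abstract transition from $n\sigma_i$ to
$n\sigma_{i+1}$. So $n\sigma$ fails under $\P^n$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have reduced the fixpoint characterization of hybrid CHR programs to
a single closure lemma. Supported states are closed under backward
reasoning by definition. They can be duplicated because they are
generated from purely persistent states, and they are closed under
transitions by confluence and persistence. Saturation then gives the
theorem, from which the characterizations of CSR and CPR follow.

The argument never selects a fair execution of the program. It would be
interesting to see whether supported states also shorten the correctness
proofs for the implementation of the hybrid semantics, which we have not
considered here.

\end{document}
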